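\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}

\title{\bf Lozenge tilings of halved hexagons with an arbitrary boundary defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohatgi gave product formulas for the lozenge tilings of a halved hexagon with consecutive dents on one side. We allow the dents to be in arbitrary positions on that side, and write the $q$-weighted count as a positive sum of explicit products, indexed by a set that depends only on the defect. We then prove a converse. For a fixed defect, the $q$-weighted count is a product for infinitely many sizes of the hexagon if and only if the dents form at most one block. More precisely, a defect of extent $h$ with several blocks gives a product for at most one size $n\ge 3h$, and for no such size if there are exactly two blocks.
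\end{abstract}

\section{Introduction}

Draw the triangular lattice so that one family of its lines is horizontal. Two unit triangles with a common edge form a \emph{lozenge}, which we call \emph{vertical} if the common edge is horizontal. A \emph{region} is a finite set of unit triangles, and a \emph{tiling} is a partition of it into lozenges. When the lozenges carry weights, we multiply the weights within each tiling and add the results to obtain the \emph{tiling generating function} of the region.

By MacMahon's theorem \cite{macmahon}, a hexagon with sides $a,b,c,a,b,c$ has
\[
\prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1}
\]
tilings. Proctor \cite{proctor} found a product formula for a hexagon cut along a zigzag line. Rohatgi \cite{rohatgi} showed that the halved hexagon still has a product formula after a run of consecutive unit triangles is removed from its northeast side. This leaves two questions. What is the count when the removed triangles are not consecutive? Does any other defect give a product? We state our answers in the next section.

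\section{Statement of Main Results}

Let $a,k,x$ be non-negative integers and put $n=a+k$. Consider the region with north side $x$, northeast side $a+2k$, southeast side $a$ and south side $x+k$. Its west side descends from the north side in $2n$ unit steps, alternately southwest and southeast. Number the upward-pointing unit triangles along the northeast side from the top, and remove those in positions $J=\{j_1<\dots<j_k\}$. We call the removed triangles \emph{dents}.

Throughout, $0<q<1$ unless we say otherwise, and
\begin{gather*}
[t]=q^{-t/2}-q^{t/2},\qquad \ang t=q^{-t/2}+q^{t/2},\\
[t]!=[1][2]\cdots[t],\qquad [2t]!!=[2][4]\cdots[2t].
\end{gather*}
Measure abscissas in half-units from the west end of the north side. We define two weighted regions by giving a weight to the vertical lozenge whose center has abscissa $p\ge0$. In $R_{a,k,J,x}$ the weight is $\ang{p+1}/2$. In $R'_{a,k,J,x}$ it is $\ang p/2$ if $p>0$, and $1/2$ if $p=0$. All other lozenges have weight $1$. These are the weights of \cite{lairatio,lairohatgi}, with $q$ replaced by $q^{1/2}$. We write $M_q$ for the tiling generating function. For $q=1$ and $J=\{j,\dots,j+k-1\}$ we get the two regions of \cite{rohatgi}.

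The theorems of \cite{rohatgi} have been extended in two directions. Lai \cite{laiarray,laidoubly} replaced the run of dents by horizontal chains of adjacent triangles, and Lai and Rohatgi \cite{lairohatgi} found $q$-weighted product formulas for halved hexagons with boundary defects. For arbitrary dents, Lai \cite{lairatio}, Fulmek \cite{fulmek} and, at $q=1$, Condon \cite{condon} proved that the \emph{ratio} of the generating functions for two values of $x$ is a product. Lai remarks that the generating functions themselves are in general not products. We evaluate them, and we determine which defects give products.

The \emph{defect} is the partition $\mu$ with parts $\mu_i=n+i-j_i$. Thus $\mu_i$ counts the undented positions below the $i$th dent. Dents with $\mu_i=0$ lie at the east corner. They force lozenges of weight $1$ and only lengthen the southeast side. The other dents fall into maximal runs, which we call \emph{blocks}. The number of blocks is the number of distinct positive parts of $\mu$.

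Let $\delta_n=(n,n-1,\dots,1)$, and let $c(u)=j-i$ be the content of the cell $u=(i,j)$. For a partition $\nu$ with distinct parts, define $g_{\nu\mu}$ by expanding Schur's $P$-function in Schur functions: $P_\nu=\sum_\mu g_{\nu\mu}s_\mu$. The $g_{\nu\mu}$ are non-negative integers, given by a tableau rule of Stembridge \cite{stembridge}, and they vanish unless $|\nu|=|\mu|$. Put
\[
B_\nu=\prod_i\frac1{[2\nu_i]!!}\prod_{i<j}\frac{[\nu_i-\nu_j]}{[\nu_i+\nu_j]},
\qquad
S_\mu(n)=\sum_\nu g_{\nu\mu}B_\nu\prod_i\prod_{l=1}^{\nu_i}[n+l][n+1-l].
\]

\begin{theorem}\label{thm:formula}
Let $R=R_{a,k,J,x}$ and $X=2x$, or let $R=R'_{a,k,J,x}$ and $X=2x-1$. If $\mu\not\subseteq\delta_n$, then $R$ has no tilings. Otherwise
\[
M_q(R)=S_\mu(n)\prod_{i=1}^n\frac1{[2i-1]^{\,n+1-i}}\prod_{u\in\delta_n/\mu}\frac{[X+n+1-c(u)]}2 .
\]
The value at $q=1$ is obtained by replacing every $[t]$ by $t$.
\end{theorem}

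When $x=0$, the lozenges above the highest block are forced. What remains is Proctor's general region, with the other dents on its northeast side, so the theorem covers that region too. Part (i) of the next corollary is the case treated at $q=1$ in \cite{rohatgi}.

\begin{cor}\label{cor:cases}
\textup{(i)} If $\mu$ is a $k\times l$ rectangle, then $S_\mu(n)$ has a single nonzero term. It is indexed by $\nu=(k+l-1,k+l-3,\dots,|k-l|+1)$, and $g_{\nu\mu}=1$.

\textup{(ii)} If $\mu=(A,B)\subseteq\delta_n$ with $B\ge1$, and $D=A-B+1$, then
\[
S_\mu(n)=\frac{[n+A]!\,[n+B-1]!}{[n-A]!\,[n-B+1]!}\cdot
\frac{[D]\bigl(\ang D[n][n+1]-\ang1[A+1][B]\bigr)}{[2A+2]!!\,[2B]!!}.
\]
\end{cor}

Call a function of $q$ \emph{round} if it is a nonzero constant times a power of $q$ times a finite product $\prod_{d\ge1}(1-q^d)^{f_d}$, with integers $f_d$ of either sign. For $M_q(R)$ this means that all its nonzero roots are roots of unity. By Theorem~\ref{thm:formula}, roundness of $M_q(R)$ depends only on $\mu$ and $n$.

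The \emph{extent} $h$ of the defect is the largest hook length of $\mu$. If no dent lies at the east corner, then $h$ is the number of positions below the highest dent.

\begin{theorem}\label{thm:converse}
Fix a defect $\mu$ with $b$ blocks and extent $h$.
\begin{enumerate}
\item[\textup{(i)}] If $b\le1$, then $M_q(R)$ is round whenever $R$ has a tiling.
\item[\textup{(ii)}] If $b=2$, then $M_q(R)$ is not round for any $n\ge3h$.
\item[\textup{(iii)}] If $b\ge3$, then $M_q(R)$ is round for at most one $n\ge3h$. Such an $n$ must satisfy both $n<(3+b^2/4)h$ and $n<2000\,h\log n$.
\end{enumerate}
In particular, $M_q(R)$ is round for infinitely many $n$ if and only if $b\le 1$.
\end{theorem}

Some lower bound on $n$ is needed, and $3h$ cannot be replaced by $h$. Indeed, for $\mu=(h-1,1)$ the shape $\delta_h/\mu$ splits into one cell and $\delta_{h-1}/(1)$, so $M_q(R)$ is round by Lemma~\ref{lem:paths} below. The parameter $q$ is needed as well. At $q=1$ the last factor in Corollary~\ref{cor:cases}(ii) is proportional to $n(n+1)-(A+1)B$, which for $\mu=(5,1)$ equals $(n-2)(n+3)$.

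It seems plausible that $M_q(R)$ is round exactly when every connected component of $\delta_n/\mu$ is a staircase with a possibly empty rectangle removed. We have not proved the necessity of this condition for $n<3h$, nor for the one possible exception in (iii).

\section{Preliminaries}

We follow \cite{macdonald} for symmetric functions. We write $\lambda'$ for the conjugate of $\lambda$, $\hk(u)$ for a hook length, and $c(\lambda)$ for the sum of the contents of $\lambda$. As usual, $(t;q)_d=\prod_{i=0}^{d-1}(1-tq^i)$. Let $\rho=(q^{1/2},q^{3/2},\dots)$ and $\rho^2=(q,q^3,\dots)$. We use the specializations
\begin{equation}\label{eq:spec}
s_\lambda(\rho)=\frac{q^{-c(\lambda)/2}}{\prod_{u\in\lambda}[\hk(u)]},\qquad
P_\lambda(\rho)=\prod_i\frac{[2\lambda_i-2]!!}{[\lambda_i-1]!\,[\lambda_i]!}\prod_{i<j}\frac{[\lambda_i-\lambda_j]}{[\lambda_i+\lambda_j]}.
\end{equation}
The first is classical \cite[I.3, Ex.~2]{macdonald}. The second is Rosengren's form \cite[Section 3]{rosengren} of an identity of Kawanaka, rewritten in our brackets.

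Ardila and Serrano \cite{as} and DeWitt \cite{dewitt} proved that $s_{\delta_n/\mu}$ is a non-negative combination of $P$-functions. We need the following form of this fact. For a strict partition $\nu$ with $\nu_1\le n$, let $\nu^c$ be the strict partition whose parts are the elements of $\{1,\dots,n\}$ that are not parts of $\nu$.

\begin{lemma}\label{lem:stair}
We have $s_{\delta_n/\mu}=\sum_{\nu_1\le n}g_{\nu\mu}P_{\nu^c}$. Moreover, $g_{\nu\mu}\neq0$ implies $\nu_1\le h$.
\end{lemma}

\begin{proof}
Let $Q_\nu=2^{\ell(\nu)}P_\nu$, which is the generating function of marked shifted tableaux \cite[III.8]{macdonald}. Reflection in the antidiagonal takes the shifted shape $\delta_n/\nu$ to the shifted shape $\nu^c$. If we also reverse a finite alphabet, exchanging marked and unmarked letters, then tableaux go to tableaux. Hence $Q_{\delta_n/\nu}=Q_{\nu^c}$. Since $\ell(\nu)+\ell(\nu^c)=n$, we get
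\[
P_{\delta_n}(Y,Z)=\sum_\nu P_\nu(Y)P_{\nu^c}(Z)
\]
for two alphabets $Y,Z$. Now use $P_{\delta_n}=s_{\delta_n}$ \cite[III.8, Ex.~3]{macdonald} and take the coefficient of $s_\mu(Y)$.

By the Pieri rule, $P_{\nu_1}P_{\nu_2}\cdots-P_\nu$ is a non-negative combination of $P$-functions, hence of Schur functions. Also $P_{\nu_1}$ is the sum of the hook Schur functions of size $\nu_1$. So if $g_{\nu\mu}\ne0$, then $\mu$ contains a hook of size $\nu_1$.
\end{proof}

\begin{theorem}[DeWitt \cite{dewitt}]\label{thm:dewitt}
If $\mu\subseteq\delta_n$ is a $k\times l$ rectangle, then $s_{\delta_n/\mu}=P_{\nu^c}$ with $\nu=(k+l-1,k+l-3,\dots,|k-l|+1)$.
\end{theorem}

See \cite{ks,mpp} for the resulting product formula for standard tableaux, and \cite{mpp} for other links between skew shapes and tilings.

The next identity is known from the theory of the topological vertex \cite{orv}. Conventions vary, so we include a proof.

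\begin{lemma}\label{lem:vertex}
For all partitions $\lambda$ and $\kappa$,
\[
\sum_\eta s_{\lambda'/\eta'}(\rho)\,s_{\kappa'/\eta'}(\rho)
=q^{c(\lambda)+c(\kappa)}s_\lambda(\rho)\,s_\kappa(q^{1/2-\lambda_1},q^{3/2-\lambda_2},\dots).
\]
\end{lemma}

\begin{proof}
Let $\epsilon_d=e_d(\rho)=q^{d^2/2}/(q;q)_d$, with $\epsilon_d=0$ for $d<0$. The Durfee rectangle identity
\[
\frac1{(q;q)_l(q;q)_p}=\sum_{t\ge0}\frac{q^{(l-t)(p-t)}}{(q;q)_t(q;q)_{l-t}(q;q)_{p-t}}
\]
says that $q^{-lp}\epsilon_l\epsilon_p=\sum_t\epsilon_{l-t}\epsilon_{p-t}/(q;q)_t$. For large $L$, put $l_i=\lambda_i+L-i$ and $p_i=\kappa_i+L-i$, where $1\le i\le L$. The Cauchy--Binet and dual Jacobi--Trudi formulas give
\[
\det(q^{-l_ip_j})\prod_i\epsilon_{l_i}\epsilon_{p_i}
=\sum_\eta\frac{s_{\lambda'/\eta'}(\rho)\,s_{\kappa'/\eta'}(\rho)}{\prod_i(q;q)_{\eta_i+L-i}}.
\]
Divide by the same identity for $\lambda=\kappa=\emptyset$. The ratio of the determinants is
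\[
q^{(1/2-L)(|\lambda|+|\kappa|)}\,s_\lambda(q^{1/2},\dots,q^{L-1/2})\,s_\kappa(q^{1/2-\lambda_1},\dots,q^{L-1/2-\lambda_L}).
\]
Also $\prod_i\epsilon_{l_i}/\epsilon_{L-i}\sim q^{(L-1/2)|\lambda|+c(\lambda)}$ as $L\to\infty$, and likewise for $\kappa$. The lemma follows in the limit.
\end{proof}

\section{Proofs of Theorem~\ref{thm:formula} and Corollary~\ref{cor:cases}}

We first reduce the count to a skew Schur function. The dependence on $x$ in the following lemma is the ratio theorem of \cite{lairatio,fulmek,condon}. The idea of factoring the lattice path matrix is Fulmek's \cite{fulmek}.

\begin{lemma}\label{lem:paths}
If $\mu\not\subseteq\delta_n$, then $M_q(R)=0$. Otherwise
\[
M_q(R)=s_{\delta_n/\mu}(\rho)\prod_{u\in\delta_n/\mu}\frac{[X+n+1-c(u)]}{2}.
\]
\end{lemma}

\begin{proof}
Extend the northeast and south sides until they meet, and add dents at $j_i=n+i$ for $k<i\le n$. The added part is filled by forced lozenges of weight $1$. Now $\mu_i=n+i-j_i$ for all $i\le n$.

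Number the rows of triangles from the top. Let $(p,j)$ denote the left edge of the upward-pointing triangle in row $j$ whose apex has abscissa $p$. Following the lozenges across these edges turns a tiling into $n$ disjoint paths, the $i$th of which runs from $(2x+j_i-1,j_i)$ to $(0,2i-1)$. A step $(p,j)\to(p-2,j)$ has weight $1$. A step $(p,j)\to(p-1,j-1)$ has the weight $\omega(p-1)$ of a vertical lozenge with abscissa $p-1$.

Let $W(p,d)$ be the total weight of the paths from abscissa $p$ to abscissa $0$ that rise by $d$ rows, where $p\equiv d\pmod 2$. Then $W(p,0)=1$ for $p\ge0$, and $W(p,d)=0$ if $d<0$ or $p<d$. For $p\ge d\ge1$ we have
\[
W(p,d)=W(p-2,d)+\omega(p-1)W(p-1,d-1).
\]
The solutions for the unprimed and primed regions are, respectively,
\[
W(p,d)=\frac1{2^d[d]!}\prod_{l=1}^d[p-d+2l],
\qquad
W(p,d)=\frac{[p]}{2^d[d]!}\prod_{l=1}^{d-1}[p-d+2l].
\]
The first follows by induction from $[p+d]-[p-d]=\ang p[d]$. The second follows from $W(1,1)=1/2$ and
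$[p][p+d-2]-[p-2][p-d]=\ang{p-1}[p-1][d]$.

For a path from the dent in row $j$ to row $2i-1$, put $d=j-2i+1$. For $d\ge0$, both formulas become
\[
W=2^{-d}\frac{[X+j]!}{[X+2i-1]!}\,\alpha_d(\gamma_i),\qquad
\alpha_d(\gamma)=\frac1{[d]!}\prod_{l=1}^{d-1}\frac{[\gamma+2l]}{[\gamma+l]},
\]
where $\gamma_i=2x+2i$ in the unprimed case and $\gamma_i=2x+2i-2$ in the primed case. We set $\alpha_d=0$ for $d<0$. For $\gamma>0$,
\[
\sum_{d\ge0}\alpha_d(\gamma)t^d={}_2\phi_1(q^{\gamma/2},-q^{\gamma/2};q^\gamma;q,q^{1/2}t).
\]
Heine's transformation \cite[(III.3)]{gr} states that
\[
(z;q)_\infty\,{}_2\phi_1(A,B;C;q,z)=(ABz/C;q)_\infty\,{}_2\phi_1(C/A,C/B;C;q,ABz/C).
\]
It shows that $(q^{1/2}t;q)_\infty\sum_d\alpha_d(\gamma)t^d$ is an even series in $t$ with constant term $1$. By continuity this also holds for $\gamma=0$. The coefficient of $t^d$ in $1/(q^{1/2}t;q)_\infty$ is $s_{(d)}(\rho)$. Hence
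\[
\alpha_d(\gamma)=s_{(d)}(\rho)+\sum_{l\ge1}\beta_l(\gamma)\,s_{(d-2l)}(\rho),
\]
with coefficients $\beta_l(\gamma)$ that do not depend on $d$. Since every $j_r\le2n$, the matrix $(\alpha_{j_r-2i+1}(\gamma_i))_{r,i=1}^n$ is the product of $(s_{(j_r-2i+1)}(\rho))_{r,i=1}^n$ and a unitriangular matrix. As $j_r-2i+1=(n+1-i)-\mu_r-i+r$, its determinant is $s_{\delta_n/\mu}(\rho)$ by the Jacobi--Trudi formula.

The endpoints of the paths lie in order on the boundary, so disjoint paths can join them in only one way. The Lindstr\"om--Gessel--Viennot theorem \cite{gv} therefore gives
\[
M_q(R)=s_{\delta_n/\mu}(\rho)\prod_{i=1}^n2^{-(j_i-2i+1)}\frac{[X+j_i]!}{[X+2i-1]!}.
\]
This vanishes unless $\mu\subseteq\delta_n$. In that case the $i$th factor is the contribution of row $i$ of $\delta_n/\mu$ to the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
In the formula \eqref{eq:spec} for $P_{\delta_n}(\rho)$, the factors that involve a given part $t$ multiply to
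\[
\frac{[2t-2]!!}{[t-1]!\,[t]!}\cdot\frac{[t-1]!\,[n-t]!\,[t]!\,[2t]}{[n+t]!}=\frac{[2t]!!\,[n-t]!}{[n+t]!}.
\]
To obtain $P_{\nu^c}(\rho)$, divide by this for each part $t$ of $\nu$. The factors that involve two parts of $\nu$ are then removed twice, so they must be restored once. Thus
\[
\frac{P_{\nu^c}(\rho)}{P_{\delta_n}(\rho)}=B_\nu\prod_i\prod_{l=1}^{\nu_i}[n+l][n+1-l].
\]
The right side vanishes if $\nu_1>n$. By Lemma~\ref{lem:stair},
\begin{equation}\label{eq:S}
s_{\delta_n/\mu}(\rho)=S_\mu(n)\,s_{\delta_n}(\rho).
\end{equation}
By \eqref{eq:spec}, $s_{\delta_n}(\rho)=\prod_i[2i-1]^{-(n+1-i)}$, and Lemma~\ref{lem:paths} gives the formula. Each term of the formula has as many brackets in its numerator as in its denominator, which gives the rule for $q=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
For (i), compare Lemma~\ref{lem:stair} with Theorem~\ref{thm:dewitt} for large $n$.

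For (ii), work in two variables $y_1,y_2$. Then $P_\nu=0$ if $\ell(\nu)>2$, and $P_\nu=(y_1+y_2)s_{(\nu_1-1,\nu_2)}$ otherwise. So the terms of $S_\mu(n)$ are $\nu=(A+1,B-1)$ and, if $A>B$, $\nu=(A,B)$, each with coefficient $1$. They combine by the identity
\begin{multline*}
[2A+2][D-1][n+B][n+1-B]+[2B][D+1][n+A+1][n-A]\\
=[A+B][D]\bigl(\ang D[n][n+1]-\ang1[A+1][B]\bigr),
\end{multline*}
which is checked by expanding with $[s][t]=\ang{s+t}-\ang{s-t}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}

Part (i) follows from Corollary~\ref{cor:cases}(i). For the other parts we view $S_\mu(n)$ as a polynomial in $q^{n+1/2}$. If this polynomial were a product of binomials, its first two coefficients would satisfy a quadratic relation. We compute the error in that relation exactly and find that it is positive when $b\ge2$.

Fix $\mu\neq\emptyset$, and let $m=|\mu|$. For any partition $\eta$ put $H_\eta=\prod_{u\in\eta}[2\hk(u)]$. Let $\pi_\nu=g_{\nu\mu}H_\mu B_\nu\ge0$, and define
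\begin{equation}\label{eq:U}
U(z)=\sum_\nu\pi_\nu\prod_i\prod_{l=1}^{\nu_i}(1-q^{l-1/2}z)(1-q^{1/2-l}z)=\sum_{i=0}^{2m}(-1)^iE_i(q)z^i.
\end{equation}
Then
\begin{equation}\label{eq:US}
U(z)=z^mH_\mu S_\mu(n)\qquad\text{at }z=q^{n+1/2}.
\end{equation}

\begin{lemma}\label{lem:second}
We have
\[
U(z)=\sum_{\eta\subseteq\kappa\subseteq\mu}(-z)^{|\mu/\kappa|}z^{2|\kappa/\eta|}\,q^{c(\kappa)-c(\eta)}\,s_{\mu/\kappa}(\rho)\,s_{\kappa/\eta}(\rho^2)\,\frac{H_\mu}{H_\eta}.
\]
In particular, $\sum_\nu\pi_\nu=U(0)=1$.
\end{lemma}

\begin{proof}
Both sides are polynomials in $z$, so it suffices to treat $z=q^{n+1/2}$ for every $n$. Apply Lemma~\ref{lem:vertex} with $\lambda=\delta_n$. The alphabet on its right side is $z^{-1}\rho^2\cup z\rho^2$. The $P$-functions are fixed by the involution $s_\lambda\mapsto s_{\lambda'}$, so $s_{\delta_n/\eta'}=s_{\delta_n/\eta}$ by Lemma~\ref{lem:stair}. With \eqref{eq:S} we obtain
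\[
\sum_\eta s_{\kappa'/\eta'}(\rho)S_\eta(n)=q^{c(\kappa)}s_\kappa(z^{-1}\rho^2\cup z\rho^2).
\]
The sum $\sum_\kappa(-1)^{|\mu/\kappa|}s_{\mu/\kappa}s_{\kappa'/\eta'}$ is $1$ if $\eta=\mu$ and $0$ otherwise. Therefore
\[
S_\mu(n)=\sum_{\eta\subseteq\kappa\subseteq\mu}(-1)^{|\mu/\kappa|}s_{\mu/\kappa}(\rho)\,q^{c(\kappa)}z^{|\kappa/\eta|-|\eta|}s_{\kappa/\eta}(\rho^2)s_\eta(\rho^2).
\]
Substitute $s_\eta(\rho^2)=q^{-c(\eta)}/H_\eta$ and use \eqref{eq:US}.
\end{proof}

Write $q=e^{-\tau}$, $\sh(t)=\sinh(t\tau)$, $\ch(t)=\cosh(t\tau)$, $\sigma=\sinh\tau$ and $C=\cosh\tau$. Let $y$ and $y'$ run over the contents of the $b$ removable corners of $\mu$. Distinct ones differ by at least $2$ and by less than $h$. Let $\mu-y$ be $\mu$ with the corner of content $y$ removed, and set
\begin{equation}\label{eq:r}
r_y=\frac{H_\mu}{[2]H_{\mu-y}}=\prod_u\frac{\sh(\hk(u))}{\sh(\hk(u)-1)}.
\end{equation}
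Here $u$ runs over the other cells of $\mu$ in the row or column of that corner. There are at least $|y|$ and at most $h-1$ such cells. Lemma~\ref{lem:second} gives
\begin{equation}\label{eq:E12}
E_1=\ang1\sum_yr_y,\qquad
E_2=\sum_{|\mu/\kappa|=2}s_{\mu/\kappa}(\rho)\frac{H_\mu}{H_\kappa}+\sum_yq^yr_y.
\end{equation}

\begin{lemma}\label{lem:omega}
Let $\Omega=E_1(q)^2-2E_2(q)-E_1(q^2)$, and abbreviate $\chi=\ch(y-y')$. Then
\begin{equation}\label{eq:omega}
\Omega=2\sigma^2\sum_{y,y'}r_yr_{y'}\frac{\chi-1}{\chi(\chi+C)},
\end{equation}
where the sum is over ordered pairs. If $b\ge2$, then $\Omega\ge\tau^4$.
\end{lemma}

\begin{proof}
We use Kerov's description of a diagram by its interlacing corners \cite{kerov}. Let $\xi$ run over the contents of the $b+1$ cells that can be added to $\mu$, and put
\[
\Phi(v)=\frac{\prod_\xi\sh(v-\xi)}{\prod_y\sh(v-y)}
=\sh(v)\prod_{u\in\mu}\frac{\sh(v-c(u)-1)\sh(v-c(u)+1)}{\sh(v-c(u))^2}.
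\]
The product \eqref{eq:r} telescopes to
\begin{equation}\label{eq:res}
r_y=-\frac1{\sigma^2}\cdot\frac{\prod_\xi\sh(y-\xi)}{\prod_{y'\ne y}\sh(y-y')}.
\end{equation}
The function $\Phi$ is an odd rational function of $e^{v\tau}$, and $\Phi(v)-\sh(v)\to0$ as $v\to\pm\infty$. Its partial fraction expansion is therefore
\begin{equation}\label{eq:pf}
\Phi(v)=\sh(v)-\sigma^2\sum_{y'}\frac{r_{y'}}{\sh(v-y')}.
\end{equation}

We first compute $E_1(q^2)$. Use \eqref{eq:res} and the double angle formula, and then \eqref{eq:pf} at $v=y+\pi\mathrm i/(2\tau)$. This gives
\[
r_y(q^2)=\frac{r_y}{C^2}\cdot\frac{\prod_\xi\ch(y-\xi)}{\prod_{y'}\ch(y-y')}
=\frac{r_y}{C^2}\Bigl(\ch(y)+\sigma^2\sum_{y'}\frac{r_{y'}}\chi\Bigr).
\]
Hence
\begin{equation}\label{eq:E1q2}
E_1(q^2)=\frac2C\Bigl(\sum_yr_y\ch(y)+\sigma^2\sum_{y,y'}\frac{r_yr_{y'}}\chi\Bigr).
\end{equation}

Next we compute $E_2$. Removing the corner $y$ multiplies $\Phi(v)$ by
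\[
\frac{\sh(v-y)^2}{\sh(v-y-1)\sh(v-y+1)}.
\]
By \eqref{eq:res}, the numbers $r$ for $\mu-y$ at the contents $y'\ne y$, $y-1$ and $y+1$ are thus
\[
r_{y'}\frac{\chi^2-1}{\chi^2-C^2},\qquad \frac{\Phi(y-1)}{2\sigma C},\qquad -\frac{\Phi(y+1)}{2\sigma C}.
\]
If $y\pm1$ is not the content of a removable corner of $\mu-y$, then it is one of the $\xi$, and the corresponding expression is zero. In the three cases, $s_{\mu/\kappa}(\rho)$ equals $1/[1]^2$, $q^{-1/2}/([1][2])$ and $q^{1/2}/([1][2])$. Since $[2]/[1]=\ang1$ and $\ang1^2=2(1+C)$, equation \eqref{eq:E12} becomes
\begin{multline*}
E_2=(1+C)\sum_{y,y'}r_yr_{y'}\frac{\chi^2-1}{\chi^2-C^2}\\
+\frac{\ang1}{2\sigma C}\sum_yr_y\bigl(q^{-1/2}\Phi(y-1)-q^{1/2}\Phi(y+1)\bigr)+\sum_yq^yr_y.
\end{multline*}
Insert \eqref{eq:pf} in the middle sum. The term $\sh(v)$ contributes
\[
-\sum_yr_y\Bigl(q^y+\frac{\ch(y)}C\Bigr).
\]
After symmetrizing in $y$ and $y'$, the other terms contribute
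\[
-\frac{(1+C)\sigma^2}{C}\sum_{y,y'}r_yr_{y'}\frac{\chi}{\chi^2-C^2}.
\]
Now $E_1^2=2(1+C)\sum_{y,y'}r_yr_{y'}$ and $\chi^2-1=(\chi^2-C^2)+\sigma^2$. It follows that
\[
E_1^2-2E_2=\frac2C\Bigl(\sum_yr_y\ch(y)+(1+C)\sigma^2\sum_{y,y'}\frac{r_yr_{y'}}{\chi+C}\Bigr).
\]
Subtracting \eqref{eq:E1q2} gives \eqref{eq:omega}.

Each factor in \eqref{eq:r} is at least $e^\tau$, so $r_yr_{y'}\ge e^{(|y|+|y'|)\tau}\ge\chi$. If $y\ne y'$, then $\chi\ge2C^2-1$, and so $(\chi-1)/(\chi+C)\ge(C-1)/C$. Keeping one pair of distinct corners, in both orders, we get
\[
\Omega\ge4\sigma^2(C-1)/C\ge4(C-1)^2\ge\tau^4.\qedhere
\]
\end{proof}

To pass from this identity to individual values of $n$, we need two facts about $E_1$.

\begin{lemma}\label{lem:E1}
\textup{(i)} Let $G=\prod_{y<y'}(1+q^{y'-y})$. Then $\deg G\le b^2h/4$, and $GE_1$ is a Laurent polynomial in $q^{1/2}$.

\textup{(ii)} On the complex disc $|\tau|\le1/h$, the function $E_1$ is holomorphic and $|E_1|\le2em$.
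\end{lemma}

\begin{proof}
(i) The contents $y$ lie in an interval of length less than $h$, and each unit subinterval separates at most $b^2/4$ pairs. This bounds $\deg G$.

In \eqref{eq:res}, treat the quantities $v_y=q^y$ as independent variables. Then
$\sigma^2\prod_{y<y'}(v_y^2-v_{y'}^2)\sum_yr_y$
is an antisymmetric Laurent polynomial in the $v_y$. It is therefore divisible by $\prod_{y<y'}(v_y-v_{y'})$. Hence $\sigma^2G\sum_yr_y$ is a Laurent polynomial in $q$. By \eqref{eq:r}, no $r_y$ has a pole at $q=\pm1$, so the factor $\sigma^2$ can be dropped.

(ii) For $|t|\le1$, the logarithmic derivative of $\sinh(t)/t$ has modulus at most $\sum_{l\ge1}2/(\pi^2l^2-1)<1/2$. So \eqref{eq:r} shows that $r_y$ is holomorphic on the disc, with $|r_y|\le e^{1/2}\,r_y|_{\tau=0}$. By \eqref{eq:U} and $\sum\pi_\nu=1$, we have $E_1\to2m$ as $\tau\to0$. Hence $\sum_yr_y|_{\tau=0}=m$. Finally, $|\ang1|\le2e^{1/2}$.
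\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}\textup{(ii)} and \textup{(iii)}]
Suppose that $b\ge2$, that $n\ge3h$, and that $M_q(R)$ is round. From now on $z=q^{n+1/2}$. By Theorem~\ref{thm:formula} and \eqref{eq:US}, the function $V(q)=U(z)$ is round. Let $f_d$ be its exponents.

\medskip\noindent\emph{Step 1: the factors of $V$.}
Only $\nu$ with $\nu_1\le h$ occur in \eqref{eq:U}, and the $\pi_\nu$ are non-negative with sum $1$. Therefore
\[
(1-q^{n-h+1})^{2m}\le V(q)\le(1-q^{n+h})^{2m}.
\]
Letting $q\to0$ shows that $V=\prod_d(1-q^d)^{f_d}$, with $f_d=0$ for $d\le n-h$. Letting $q\to1$ shows that $\sum f_d=2m$.

Now take $\tau=2\pi\mathrm i/d$, so that $[t]=2\mathrm i\sin(\pi t/d)$. Each nonzero term of $H_\mu S_\mu(n)$ is a positive integer times a quotient of brackets, with $2m$ more brackets in the numerator than in the denominator. All these brackets have $1\le t\le n+h$, and those in the denominator have $t\le2h$.

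If $d>n+h$, all terms are finite, nonzero and of the same sign. So $V$ has neither a zero nor a pole at this point. Applying this to the largest $d$ with $f_d\ne0$ shows that $f_d=0$ for $d>n+h$.

If $n-h<d\le n+h$, then $2d>n+h$, so the order of $V$ at this point is $f_d$. Also $d>2h$, so there is no pole, and $f_d\ge0$. Thus
\[
V=\prod_{i=1}^{2m}(1-q^{t_i}z),\qquad t_i\in\tfrac12+\mathbb Z,\quad |t_i|\le h-\tfrac12 .
\]

\medskip\noindent\emph{Step 2: comparing coefficients.}
Let $F_i(q)$ be the $i$th elementary symmetric function of $q^{t_1},\dots,q^{t_{2m}}$. Put $w=E_1-F_1$ and $\Lambda=2mq^{-h}$. Both $E_i$ and $F_i$ lie between $0$ and $\Lambda^i/i!$. The two expressions for $V$ give
\[
w=\sum_{i\ge2}(-1)^i(E_i-F_i)z^{i-1}.
\]
Suppose that $\Lambda z\le1$. Then $|w|\le\Lambda^2z$ and $|w-z(E_2-F_2)|\le\Lambda^3z^2/4$. The first bound also applies at $q^2$, where it gives $|w(q^2)|\le\Lambda^4z^2$. Since $2F_2=F_1^2-F_1(q^2)$, we have
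\[
2(E_2-F_2)=w\,(E_1+F_1)-w(q^2)-\Omega.
\]
Together these yield
\begin{equation}\label{eq:w}
|w|\le\Lambda^2z,\qquad \bigl|w+\tfrac12z\Omega\bigr|\le2\Lambda^3z^2
\qquad\text{whenever }\Lambda z\le1.
\end{equation}
As $q\to0$ we have $\Lambda^3z\to0$, because $n\ge3h$, while $\Omega\ge\tau^4\to\infty$. Therefore
\begin{equation}\label{eq:asym}
w=O(q^{n+1/2-2h}),\qquad w\sim-\tfrac12q^{n+1/2}\,\Omega\qquad(q\to0).
\end{equation}
In particular, $w\ne0$.

\medskip\noindent\emph{Step 3: there is at most one $n$.}
By \eqref{eq:asym}, $w=O(q^{h+1/2})$. So $F_1$ consists exactly of the terms with exponent less than $h$ in the expansion of $E_1$ at $q=0$. Thus $w$ is determined by $\mu$ alone, as is $\Omega$. The second relation in \eqref{eq:asym} then determines $n$.

\medskip\noindent\emph{Step 4: the bound in terms of $b$.}
By Lemma~\ref{lem:E1}(i), $Gw$ is a nonzero Laurent polynomial in $q^{1/2}$. By \eqref{eq:r} and \eqref{eq:E12}, $E_1=O(q^{h-1/2})$ as $q\to\infty$. So the highest exponent of $Gw$ is at most $\deg G+h-\frac12$. By \eqref{eq:asym}, its lowest exponent is at least $n+\frac12-2h$. Hence
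\[
n<3h+\deg G\le(3+b^2/4)h.
\]

If $b=2$, let $D=|y-y'|=\deg G$. As $q\to0$ we have $r_y=O(q^{1-h})$, so \eqref{eq:omega} gives $\Omega=O(q^{D-2h})$. By \eqref{eq:asym}, the lowest exponent of $Gw$ is then at least $n+\frac12+D-2h$. This forces $n<3h$, a contradiction, and proves (ii).

\medskip\noindent\emph{Step 5: the bound that is uniform in $b$.}
Suppose that $n\ge2000\,h\log n$, and regard $w$ as a function of $\zeta=h\tau$. Since $b\geq2$, we have $h\ge3$ and $2m\le(h+1)^2/2\le h^2$. By Lemma~\ref{lem:E1}(ii), $w$ is holomorphic on $|\zeta|\le1$, and there $|w|\le4em\le n^2$. Also $\Lambda\le n^2$ for $0<\zeta\le1$.

On the interval $I$ given by $1/36\le\zeta\le1/18$ we have $z\le n^{-55}$. So $|w|\le n^{-51}$ on $I$, by \eqref{eq:w}. Let $\zeta_0$ be the point where $z=n^{-11}$. Then $0<\zeta_0<1/36$, and $\tau\ge1/n$ at this point. By \eqref{eq:w} and Lemma~\ref{lem:omega},
\begin{equation}\label{eq:lower}
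|w(\zeta_0)|\ge n^{-11}\bigl(\tfrac12n^{-4}-2n^{-5}\bigr)\ge n^{-16}.
\end{equation}

Let $K=\lceil18\log n\rceil$, and let $T$ be the Taylor polynomial of $w$ at $0$ of degree less than $K$. Cauchy's estimates give $|w-T|\le2n^2\,18^{-K}$ for $0\le\zeta\le1/18$. The increasing affine map from $I$ onto $[-1,1]$ sends $\zeta_0$ into $[-3,-1]$. By the extremal property of Chebyshev polynomials,
\[
|T(\zeta_0)|\le(3+\sqrt8)^K\max_I|T|\le6^K\max_I|T|.
\]
Since $6^K\le6n^{33}$ and $3^{-K}\le n^{-19}$, we conclude that
\[
|w(\zeta_0)|\le6^Kn^{-51}+4n^2\,3^{-K}\le6n^{-18}+4n^{-17}<n^{-16}.
\]
This contradicts \eqref{eq:lower} and completes the proof of (iii).
\end{proof}

\end{document}
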